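\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[USenglish]{babel}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\epsi}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Optimal constants in the equivalence between the Moser-Trudinger and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Battaglia and Mancini proved that the Moser-Trudinger supremum $S(\Omega)$ of a domain $\Omega\subset\R^N$ is finite exactly when the first eigenvalue $\lambda_1(\Omega)$ of the $N$-Laplacian is positive. We study the best constants in this equivalence. For planar open sets with $\lambda_1(\Omega)>0$ we prove
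$$\sup_{\|u\|_{H^1(\R^2)}\le1}\int_{\R^2}\left(e^{4\pi u^2}-1\right)dx\;\le\;\lambda_1(\Omega)S(\Omega)\;\le\;\lambda_1(B)S(B),$$
where $B$ is a ball, and we show that every value in this closed interval is attained.\\
The upper bound holds in every dimension, and we characterize all the sets, bounded or not, which give equality. The analogue of the lower bound is false in high dimension, where we find the best lower constant asymptotically.
\end{abstract}

\section*{Introduction}
Let $N\ge2$, $N'=\frac N{N-1}$ and $\alpha_N=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the measure of $\mathbb S^{N-1}$. By the theorems of Trudinger \cite{Tr} and Moser \cite{Mo}, on a bounded domain the integral of $e^{\alpha|u|^{N'}}$ is bounded on the unit ball of $W^{1,N}_0$ precisely for $\alpha\le\alpha_N$. To allow open sets $\Omega\subset\R^N$ of infinite measure, one sets
$$\Phi(t):=\sum_{j=N-1}^\infty\frac{\alpha_N^j|t|^{jN'}}{j!},\qquad E(u):=\int|\nabla u|^Ndx,$$
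and considers
$$S(\Omega):=\sup_{u\in W^{1,N}_0(\Omega),\,E(u)\le1}\int_\Omega\Phi(u)dx,\qquad\lambda_1(\Omega):=\inf_{0\not\equiv u\in W^{1,N}_0(\Omega)}\frac{E(u)}{\int_\Omega|u|^Ndx}.$$
Battaglia and Mancini \cite{BM} showed that $S(\Omega)<+\infty$ if and only if $\lambda_1(\Omega)>0$. The case of simply connected planar domains is due to Gi.~Mancini and Sandeep \cite{MS}. Later, Fontana and Morpurgo \cite{FM} treated higher order derivatives on a class of unbounded domains, and Fontana, Morpurgo and Qin \cite{FMQ} extended the equivalence to manifolds which support a local Moser-Trudinger inequality.

The product
$$J(\Omega):=\lambda_1(\Omega)S(\Omega)$$
is invariant under dilations. The proofs in \cite{BM,FMQ} give, after scaling,
\begin{equation}\label{eq:old}
\kappa_N:=\frac{\alpha_N^{N-1}}{(N-1)!}\le J(\Omega)\le C(N),
\end{equation}
with a constant $C(N)$ produced by a truncation argument; the lower bound comes from the first term of $\Phi$. As far as we know, the best constant was not known on either side.

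Our main result (Theorem \ref{teo:main}) says that the values of $J$ fill a compact interval whose right endpoint is the value of the ball. In the plane the left endpoint is not $\kappa_2=4\pi$, but the constant
$$d:=\sup\left\{\int_{\R^2}\left(e^{4\pi u^2}-1\right)dx\;:\;\int_{\R^2}\left(|\nabla u|^2+u^2\right)dx\le1\right\}$$
of Ruf's inequality \cite{Ru}, which is larger than $4\pi$ (see \cite{Is}). Thus for $N=2$ all the possible pairs $(\lambda_1(\Omega),S(\Omega))$ are determined. In every dimension, the maximizers of $J$ are characterized through the capacitary inradius (Theorem \ref{teo:equal}).

For $N\ge3$ one might expect the left endpoint to be the constant of Li and Ruf \cite{LR}. We disprove this for large $N$ (Remark \ref{oss:liruf}): the left endpoint is always larger than $\kappa_N$, but it is asymptotic to $\kappa_N$, and slabs are asymptotically optimal. We do not find its exact value for $N\ge3$.

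Several ideas come from spectral geometry. Comparing a set with the ball having the same eigenvalue or torsional rigidity, instead of the same volume, goes back to Kohler-Jobin \cite{KJ} and Chiti \cite{Ch}; see \cite{Br,CFMW} for the $p$-Laplacian. Our lower bounds start from Lieb's averaging over translations \cite{Lieb}. The optimal planar sets are the perforated domains of Cioranescu and Murat \cite{CM}, which were used for P\'olya's inequality in \cite{BFNT}. Since the exponent $4\pi$ is critical, an error in the coefficient of the Dirichlet integral cannot be tolerated here, and we replace homogenization theory by a direct duality estimate.

Section one contains the main theorem and the proof of the upper bound, and section two the cases of equality. Sections three and four concern the lower bound, in the plane and in higher dimension respectively.

\section{The range of the Moser-Trudinger constant}
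Our starting point is the following result from \cite{BM}.
\begin{teo}
For a domain $\Omega\subset\R^N$, one has $S(\Omega)<+\infty$ if and only if $\lambda_1(\Omega)>0$.
\end{teo}
From now on $\Omega$ is a nonempty open set with $\lambda_1(\Omega)>0$, not necessarily connected. We write $c_N:=\inf_\Omega J(\Omega)$ and $C_N:=J(B_1)$, where $B_R$ is the ball of radius $R$ centered at the origin; $C_N$ is finite by Moser's theorem.
\begin{teo}\label{teo:main}
Let $N\ge2$.
\begin{enumerate}
\item The set of values of $J$ is the closed interval $[c_N,C_N]$. In particular,
\begin{equation}\label{eq:upper}
\sup_{u\in W^{1,N}_0(\Omega),\,E(u)\le1}\int_\Omega\Phi(u)dx\le\frac{\lambda_1(B_1)}{\lambda_1(\Omega)}\,S(B_1).
\end{equation}
\item In the plane, $c_2=d$.
\item For $N\ge3$ one has $c_N>\kappa_N$, and $c_N/\kappa_N\to1$ as $N\to\infty$.
\end{enumerate}
\end{teo}
\begin{oss}
By the Faber-Krahn inequality, \eqref{eq:upper} implies the bound $S(\Omega)\le S(B_1)|\Omega|/|B_1|$ given by Schwarz symmetrization, and it remains meaningful when $|\Omega|=+\infty$.
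\end{oss}
In this section we prove the first statement. We write $\Phi(t)=G(|t|^N)$. The function $G$ is a sum of powers with exponents at least $1$ and positive coefficients, and one of them is a square. Hence there is $c=c(N)>0$ such that
\begin{equation}\label{eq:convex}
G(s_2)\ge G(s_1)+G'(s_1)(s_2-s_1)+c(s_2-s_1)^2\qquad\forall\,s_1,s_2\ge0.
\end{equation}

Let $\PP(\Omega)$ be the class of continuous, piecewise affine functions $0\not\equiv u\ge0$ with compact support in $\Omega$, which are nonconstant on each simplex where they do not vanish identically. It is dense among the nonnegative functions of $W^{1,N}_0(\Omega)$. By Fatou's lemma, $S(\Omega)$ can be computed on the $u\in\PP(\Omega)$ with $E(u)=1$.

Let $P(m)=(\alpha_Nm)^{1/N'}$ be the perimeter of a ball of volume $m$. Let $\WW(M)$ be the class of continuous nonincreasing functions $w$ on $[0,M]$ which are locally Lipschitz on $(0,M]$ and satisfy $w(M)=0$; we extend them by zero. The radial function $w(|B_1||x|^N)$ has energy $\int_0^MP^N|w'|^Ndm$. We denote by $u^*$ the Schwarz symmetrization of $u$ and write $u^*(x)=u^\#(|B_1||x|^N)$.

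\begin{lemma}\label{lemma:levels}
Let $u\in\PP(\Omega)$, $\mu(t)=|\{u>t\}|$, $M=\mu(0)$, and let $p(t)$ be the perimeter of $\{u>t\}$. Then $u^\#\in\WW(M)$, and there is a bounded measurable function $I$ on $(0,M)$ such that $I\ge(p\circ u^\#)^N\ge P^N$ a.e. and
$$E(u)=\int_0^MI|(u^\#)'|^Ndm,\qquad\lambda_1(\Omega)\int_0^Mw^Ndm\le\int_0^MI|w'|^Ndm\quad\forall\,w\in\WW(M).$$
\end{lemma}
\begin{proof}
On $\{u>0\}$, $|\nabla u|$ lies a.e. between two positive constants. By the coarea formula $\mu$ is Lipschitz, and $-\mu'(t)=\int_{\{u=t\}}|\nabla u|^{-1}$ is comparable to $p(t)\ge P(\mu(t))$. So its inverse $u^\#$ belongs to $\WW(M)$. Set
$$I(\mu(t)):=|\mu'(t)|^{N-1}\int_{\{u=t\}}|\nabla u|^{N-1}.$$
This function is bounded, and it is at least $p(t)^N$ by H\"older's inequality. The coarea formula gives the expression for $E(u)$. If $w\in\WW(M)$ is Lipschitz, it also shows that $w\circ\mu\circ u\in W^{1,N}_0(\Omega)$ has energy $\int_0^MI|w'|^N$, while its $N$-th power has integral $\int_0^Mw^N$. For a general $w$, use $\min\{w,w(\delta)\}$ and let $\delta\to0$.
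\end{proof}

The next lemma is a form of the classical Riccati criterion. Let $I$ be bounded and measurable with $I\ge P^N$, let $b\ge0$ be bounded and measurable, and consider
\begin{equation}\label{eq:ric}
z'=b+\rho z^{N'},\qquad z(0)=0,\qquad\text{where }\ \rho:=(N-1)I^{-\frac1{N-1}}\le\rho_0(m):=\frac{N-1}{\alpha_Nm}.
\end{equation}
Solutions, subsolutions and supersolutions will be nonnegative, locally Lipschitz up to $m=0$, and zero there. For such functions $\rho z^{N'-1}=O(m^{N'-2})$ is integrable near $0$. Therefore Picard's iteration gives a unique local solution, and by Gronwall's lemma subsolutions lie below supersolutions.

\begin{lemma}\label{lemma:ric}
The following conditions are equivalent:
\begin{enumerate}
\item $\int_0^Mbw^Ndm\le\int_0^MI|w'|^Ndm$ for all $w\in\WW(M)$.
\item Problem \eqref{eq:ric} has a solution on $[0,M)$.
\item Problem \eqref{eq:ric} has a supersolution on $[0,M)$.
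\end{enumerate}
\end{lemma}
\begin{proof}
If $z$ is a supersolution, Young's inequality gives
\begin{equation}\label{eq:picone}
(zw^N)'\ge bw^N+\rho z^{N'}w^N-Nzw^{N-1}|w'|\ge bw^N-I|w'|^N.
\end{equation}
Integrating this with $(w-\epsi)_+$ in place of $w$ and letting $\epsi\to0$, we see that 3 implies 1. Clearly 2 implies 3.

Suppose that the solution $z$ blows up at $m_*<M$, and let $m_1<m_*$. Take $w(m)=\exp\left(-\int_0^m(z/I)^{1/(N-1)}\right)$ on $[0,m_1]$, and extend it affinely to $[m_1,M]$ with $w(M)=0$. Then \eqref{eq:picone} is an equality on $(0,m_1)$, so
$$\int_0^M\left(bw^N-I|w'|^N\right)dm\ge w(m_1)^N\left(z(m_1)-(M-m_*)^{1-N}\sup I\right).$$
This is positive for $m_1$ close to $m_*$. Hence 1 implies 2.
\end{proof}

\begin{lemma}\label{lemma:weight}
Let $B$ be a ball with $\lambda_1(B)=\lambda_1(\Omega)$ and let $M_0=|B|$. Let $a\ge0$ be bounded and nonincreasing on $(0,\infty)$, and assume that
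$$\int_0^{M_0}aw^Ndm\le\int_0^{M_0}P^N|w'|^Ndm\qquad\forall\,w\in\WW(M_0).$$
Then $\int_0^\infty a\,(u^\#)^Ndm\le E(u)$ for every $u\in\PP(\Omega)$.
\end{lemma}
\begin{proof}
Put $\lambda=\lambda_1(\Omega)$ and take $M,I$ from Lemma \ref{lemma:levels}. By Lemma \ref{lemma:ric} there are solutions, vanishing at $0$, of
$$y'=\lambda+\rho y^{N'}\quad\text{on }[0,M),$$
$$y_0'=\lambda+\rho_0y_0^{N'},\qquad z_0'=a+\rho_0z_0^{N'}\quad\text{on }[0,M_0).$$
Moreover $y_0$ blows up at $M_0$. Otherwise it could be continued, and by Lemma \ref{lemma:ric} and symmetrization a ball larger than $B$ would have first eigenvalue at least $\lambda$.

We can therefore define $\sigma:=y_0^{-1}\circ y:[0,M)\to[0,M_0)$, which is increasing and locally bi-Lipschitz. Since $\rho\le\rho_0$, we have $y\le y_0$ where both are defined, so $\sigma(m)\le m$. Consequently $\rho\le\rho_0(\sigma)$ and $a\le a(\sigma)$. Differentiating $y_0(\sigma)=y$ we get
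$$\left(\lambda+\rho_0(\sigma)y^{N'}\right)\sigma'=\lambda+\rho y^{N'}.$$
Hence $0<\sigma'\le1$ and $\rho_0(\sigma)\sigma'=\rho+\lambda(1-\sigma')y^{-N'}$. It follows that $Z:=z_0\circ\sigma$ satisfies
\begin{equation}\label{eq:Z}
Z'\ge\rho Z^{N'}+\sigma'a+(1-\sigma')\lambda\left(\frac Zy\right)^{N'}\quad\text{a.e. in }(0,M).
\end{equation}

Suppose that $\theta:=a(m)/\lambda>1$ at some point $m$. Then $a\ge\theta\lambda$ on $(0,\sigma(m))$, so on this interval $\theta y_0$ is a subsolution of the equation of $z_0$. Therefore $Z(m)\ge\theta y(m)$.

This has two consequences. At the points where $Z\ge y$ we have $\lambda(Z/y)^{N'}\ge a$, whether or not $a>\lambda$; so \eqref{eq:Z} gives $Z'\ge a+\rho Z^{N'}$ there. At the points where $Z<y$ we must have $a\le\lambda$, so $y'\ge a+\rho y^{N'}$ there. Thus $\max\{Z,y\}$ is a supersolution of \eqref{eq:ric} on $[0,M)$ with $b=a$, and we conclude by Lemma \ref{lemma:ric} with $w=u^\#$.
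\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}, statement 1]
Let $B$ be the ball centered at the origin with $\lambda_1(B)=\lambda_1(\Omega)$, and let $u\in\PP(\Omega)$ with $E(u)=1$. The weight $a:=G'((u^\#)^N)$ is positive, bounded and nonincreasing. Let
$$\Lambda:=\sup\left\{\int_0^{|B|}aw^Ndm\;:\;w\in\WW(|B|),\ \int_0^{|B|}P^N|w'|^Ndm=1\right\}\in(0,+\infty).$$
Lemma \ref{lemma:weight}, applied to $a/\Lambda$, gives $\int a(u^\#)^N\le\Lambda$. So for every $\eta>0$ there is a radially nonincreasing $0\le v\in W^{1,N}_0(B)$ with $E(v)=1$ and $\int a(v^\#)^N\ge\int a(u^\#)^N-\eta$. By \eqref{eq:convex},
\begin{equation}\label{eq:compare}
\int_\Omega\Phi(u)dx+c\int_0^\infty\left((v^\#)^N-(u^\#)^N\right)^2dm\le\int_B\Phi(v)dx+\eta.
\end{equation}
Hence $S(\Omega)\le S(B)$, which is \eqref{eq:upper} after scaling.

It remains to attain every value in $[c_N,C_N]$. For pairwise disjoint open sets $D_k$,
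$$\lambda_1\Big(\bigcup_kD_k\Big)=\inf_k\lambda_1(D_k),\qquad S\Big(\bigcup_kD_k\Big)=\sup_kS(D_k);$$
the second formula holds because $\Phi(\theta^{1/N}t)\le\theta\Phi(t)$ for $\theta\in[0,1]$. Choose $D_k$ with $J(D_k)\to c_N$. They may be taken bounded, since intersecting with a large ball does not increase $S$ and changes $\lambda_1$ as little as we wish. Dilate them so that $S(D_k)=c_N$; then $\lambda_1(D_k)\ge1$ and $\lambda_1(D_k)\to1$. Now take a disjoint union of translates of all the $D_k$ and of a ball $B_R$ with $\lambda_1(B_R)\ge1$. This set has $\lambda_1=1$ and $S=\max\{c_N,S(B_R)\}$, and the latter covers $[c_N,C_N]$ as $R$ varies.
\end{proof}

\section{The sets with the largest constant}
For a compact $K\subset\R^N$, let $\capa(K)$ be the infimum of $\int(|\nabla\varphi|^N+\varphi^N)dx$ among compactly supported Lipschitz functions $0\le\varphi\le1$ which equal $1$ near $K$. Following \cite{GLR} (see also \cite{FMQ}), we define the capacitary inradius
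$$r_c(\Omega):=\sup\left\{r>0\;:\;\inf_{x\in\R^N}\capa\left(\overline{B_r(x)}\setminus\Omega\right)=0\right\}.$$
\begin{teo}\label{teo:equal}
Let $R$ be defined by $\lambda_1(B_R)=\lambda_1(\Omega)$. Then $r_c(\Omega)\le R$, and
$$J(\Omega)=C_N\quad\Longleftrightarrow\quad r_c(\Omega)=R.$$
If $\Omega$ is connected and has finite measure, this happens if and only if $\Omega$ is a ball up to a set of zero capacity.
\end{teo}
We will use three known facts.
\begin{enumerate}
\item[(a)] The supremum of $\int_{B_R}(\Phi(v)-\kappa_N|v|^N)dx$ among $v\in W^{1,N}_0(B_R)$ with $E(v)=1$ is attained (Y.~Li \cite[Main Theorem]{Li}, with $\lambda=1$ and $m=N-1$).
\item[(b)] If $E(v_k)=1$ and $v_k\rightharpoonup v\not\equiv0$ in $W^{1,N}_0(B_R)$, then along a subsequence $e^{\alpha_N|v_k|^{N'}}$ is bounded in $L^q(B_R)$ for some $q>1$ (P.-L.~Lions \cite{Lions}).
\item[(c)] If $0<|A|<+\infty$ and $A$ has finite perimeter $p$, there is a ball $A'$ with $|A'|=|A|$ and $|A\triangle A'|^2\le C(N)|A|^2\left(p/P(|A|)-1\right)$ (Fusco, Maggi and Pratelli \cite{FMP}).
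\end{enumerate}
Step 3 below is in the spirit of the compactness via symmetrization of Burchard and Guo \cite{BG}.

\begin{proof}[Proof of Theorem \ref{teo:equal}]
\emph{Step 1: sufficiency.} Let $r<r_c(\Omega)$. There are points $x_k$ and functions $\varphi_k\to0$ in $W^{1,N}(\R^N)$ which are admissible for the capacity of $\overline{B_r}\setminus(\Omega-x_k)$. Every $\psi\in C_0^\infty(B_r)$ is then the limit of $\psi(1-\varphi_k)\in W^{1,N}_0(\Omega-x_k)$. So $\lambda_1(\Omega)\le\lambda_1(B_r)$ and, by Fatou's lemma, $S(\Omega)\ge S(B_r)$. This shows that $r_c(\Omega)\le R$, and that $r_c(\Omega)=R$ implies $J(\Omega)=C_N$.

\emph{Step 2: the rearranged sequence converges.} Assume $S(\Omega)=S(B_R)$. Take a maximizing sequence $u_k\in\PP(\Omega)$ with $E(u_k)=1$, and let $v_k$ satisfy \eqref{eq:compare} with $\eta=1/k$. Then $v_k$ is maximizing for $S(B_R)$, and $(v_k^\#)^N-(u_k^\#)^N\to0$ in $L^2(0,\infty)$. We pass to subsequences freely, so that $v_k\rightharpoonup v$.

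If $v\equiv0$, then $\|v_k\|_N\to0$, and the maximizer $\tilde v$ in (a) satisfies
$$S(B_R)\le\int_{B_R}\left(\Phi(\tilde v)-\kappa_N|\tilde v|^N\right)dx<\int_{B_R}\Phi(\tilde v)dx\le S(B_R),$$
which is absurd. So $v\not\equiv0$, and $\int\Phi(v)=S(B_R)$ by (b). It follows that $E(v)=1$ and $v>0$ in $B_R$, since otherwise a multiple or a dilation of $v$ would give a larger integral.

By Rellich's theorem $v_k\to v$ in $L^{2N}$, hence $u_k^*\to v$ in $L^{2N}(\R^N)$. In particular $\mu_k(t):=|\{u_k>t\}|$ tends to $\mu(t):=|\{v>t\}|$ for a.e. $t>0$. Also $E(u_k^*)\to1$, by lower semicontinuity and the P\'olya-Szeg\H o inequality.

\emph{Step 3: necessity.} Let $p_k(t)$ be the perimeter of $\{u_k>t\}$. Lemma \ref{lemma:levels} gives $(p_k\circ u_k^\#-P)^N\le I_k-P^N$. So, for every $\delta>0$, H\"older's inequality yields
\begin{align*}
\int_\delta^\infty\left(p_k(t)-P(\mu_k(t))\right)dt&=\int_0^{\mu_k(\delta)}(p_k\circ u_k^\#-P)|(u_k^\#)'|dm\\
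&\le\left(1-E(u_k^*)\right)^{\frac1N}\mu_k(\delta)^{\frac1{N'}}\to0.
\end{align*}
By (c), along a subsequence and for a.e. $t\in(0,\sup v)$, there are balls $B^t_k$ of volume $\mu(t)$ such that $|\{u_k>t\}\triangle B_k^t|\to0$.

Fix one such level $t_0$, let $x_k$ be the center of $B_k^{t_0}$ and put $\tilde u_k=u_k(\cdot+x_k)$. This sequence is bounded in $W^{1,N}(\R^N)$, so we may assume that it converges weakly and a.e. to some $u$. As the level sets are nested, $B_k^t$ meets $B_k^{t_0}$ for large $k$, so the balls $B_k^t-x_k$ stay in a bounded set. Hence, for a.e. $t\in(0,\sup v)$, the set $\{u>t\}$ is a ball of volume $\mu(t)$ up to a null set. Thus $u^*=v$ and $E(u)\ge1$, so that $\nabla\tilde u_k\to\nabla u$ strongly in $L^N$.

Given $r<R$, choose $t>0$ such that $\{u>t\}$ is a ball $B_{r'}(x_0)$ with $r'>r$. Let $\chi\in C_0^\infty(B_{r'}(x_0))$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline{B_r(x_0)}$. The functions $\chi\,(1-\tilde u_k/t)_+$ are admissible for the capacity of $\overline{B_r(x_0)}\setminus(\Omega-x_k)$, and they tend to $0$ in $W^{1,N}$. Therefore $r_c(\Omega)=R$.

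\emph{Step 4: domains of finite measure.} Let $r_c(\Omega)=R$, and take $r_k\nearrow R$ and $x_k$ with $\capa(\overline{B_{r_k}(x_k)}\setminus\Omega)\to0$. Capacity controls measure and $|\Omega|<+\infty$, so we may assume $x_k\to x_0$. Then $B_R(x_0)\setminus\Omega$ has zero capacity. The first eigenfunction of $B_R(x_0)$, extended by zero, is therefore a first eigenfunction of $\Omega$. If $\Omega$ is connected, it is positive in $\Omega$ by the strong maximum principle, whence $\Omega\subset B_R(x_0)$. Conversely, removing a set of zero capacity from a ball does not change $W^{1,N}_0$.
\end{proof}

\section{The lower constant in the plane}
In this section $N=2$, so $\Phi(t)=e^{4\pi t^2}-1$, and we prove statement 2 of Theorem \ref{teo:main}. By scaling, for every $\tau>0$,
\begin{equation}\label{eq:ruf}
\sup\left\{\int_{\R^2}\Phi(v)dx\;:\;\int_{\R^2}\left(|\nabla v|^2+\tau v^2\right)dx=1\right\}=\frac d\tau,
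\end{equation}
and it suffices to take $v\in C_0^\infty(\R^2)$.

\begin{prop}\label{prop:lower}
Every planar $\Omega$ satisfies $J(\Omega)\ge d$.
\end{prop}
\begin{proof}
Take $\varphi\in C_0^\infty(\Omega)$ with $\int\varphi^2=1$, and put $\tau=E(\varphi)$. Let $v\in C_0^\infty(\R^2)$ satisfy the constraint in \eqref{eq:ruf}, and set
$$u_y(x):=\varphi(x)v(x-y),\qquad e(y):=E(u_y).$$
Since $\int v\nabla v=0$, the mixed term disappears when we integrate in $y$:
$$\int_{\R^2}e(y)dy=\int_{\R^2}\left(|\nabla v|^2+\tau v^2\right)dx=1.$$
If $e(y)=0$ then $u_y\equiv0$, while if $e(y)>0$ then $\int G(u_y^2/e(y))dx\le S(\Omega)$. We integrate this inequality against the probability measure $e(y)dy$, substitute $x=y+z$, and apply Jensen's inequality for each $z$:
\begin{align*}
S(\Omega)&\ge\int_{\R^2}\int_{\{e>0\}}G\left(\frac{\varphi(y+z)^2v(z)^2}{e(y)}\right)e(y)\,dy\,dz\\
&\ge\int_{\R^2}G\left(v(z)^2\int_{\R^2}\varphi(y+z)^2dy\right)dz=\int_{\R^2}\Phi(v)dz.
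\end{align*}
Hence $S(\Omega)\ge d/\tau$, and $\tau$ can be taken arbitrarily close to $\lambda_1(\Omega)$.
\end{proof}

To show that $d$ cannot be improved, let $\epsi=1/n$ with $n\in\mathbb N$, and let $Q$ range over the squares of the grid $\epsi\mathbb Z^2$. Let $D_Q$ be the disc inscribed in $Q$, with center $x_Q$, and let $H_Q$ be the closed concentric disc of radius $r=\frac\epsi2e^{-2\pi/\epsi^2}$. We consider the domain
$$\Omega_\epsi:=\R^2\setminus\bigcup_QH_Q.$$

\begin{prop}\label{prop:holes}
As $\epsi\to0$, $J(\Omega_\epsi)\to d$.
\end{prop}
\begin{proof}
Consider the periodic function $w$ equal to $0$ on $H_Q$, to $\frac{\epsi^2}{2\pi}\log\frac{|x-x_Q|}r$ on $D_Q\setminus H_Q$ and to $1$ elsewhere. It satisfies $\int_Q|\nabla w|^2=\epsi^2$ and $\int_Qw^2=\epsi^2(1+o(1))$. Multiplying it by slowly varying cut-off functions, we get $\lambda_1(\Omega_\epsi)\le1+o(1)$. By Proposition \ref{prop:lower}, it is then enough to prove that, for each fixed $\tau\in(0,1)$,
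\begin{equation}\label{eq:goal}
S(\Omega_\epsi)\le\frac d\tau\qquad\text{for all small }\epsi.
\end{equation}
Note that \eqref{eq:goal} also gives $\lambda_1(\Omega_\epsi)>0$. Below, $C$ denotes absolute constants.

Let $u\in\PP(\Omega_\epsi)$ with $E(u)=1$, and let $f:=\Phi'(u)\ge0$. Let $g\in H^2(\R^2)$ be the solution of $-\Delta g+\tau g=f$, which is nonnegative. We claim that, for $\epsi$ small depending only on $\tau$,
\begin{equation}\label{eq:dual}
\int fu\,dx\le\left(\int fg\,dx\right)^{\frac12}.
\end{equation}
If this holds, $v:=g/(\int fg)^{1/2}$ satisfies the constraint in \eqref{eq:ruf} and $\int f(v-u)\ge0$. The convexity of $\Phi$ then gives $\int\Phi(u)\le\int\Phi(v)\le d/\tau$, which is \eqref{eq:goal}. We prove \eqref{eq:dual} in two steps.

\emph{Step 1: a vector field.} For $\psi\in H^1(\R^2)$, let $\psi_Q$ and $\psi_Q^0$ be the averages of $\psi$ on $\partial D_Q$ and on $\partial H_Q$. The Sobolev-Poincar\'e and trace inequalities give, by scaling,
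\begin{equation}\label{eq:sp}
\|\psi-\psi_Q\|_{L^2(Q)}\le C\epsi^{\frac23}\|\nabla\psi\|_{L^{3/2}(Q)}\le C\epsi\|\nabla\psi\|_{L^2(Q)}.
\end{equation}
By the Riesz representation theorem there is a field $Y_1$ such that, for all $Q$ and $\psi$,
$$\int_QY_1\cdot\nabla\psi=\tau\int_Qg\,(\psi-\psi_Q),\qquad\|Y_1\|_{L^2(Q)}\le C\epsi\|g\|_{L^2(Q)}.$$
Put $q_Q:=\tau\int_Qg$, so that $0\le q_Q\le\tau\epsi\|g\|_{L^2(Q)}$. Let $Y_2:=\frac{q_Q}{2\pi}\frac{x-x_Q}{|x-x_Q|^2}$ on $D_Q\setminus H_Q$, and $Y_2:=0$ elsewhere. Then
$$\int_QY_2\cdot\nabla\psi=q_Q(\psi_Q-\psi_Q^0),\qquad\|Y_2\|_{L^2(Q)}=\frac{q_Q}\epsi\le\tau\|g\|_{L^2(Q)}.$$
So $Y:=Y_1+Y_2$ satisfies $\|Y\|_2\le(\tau+C\epsi)\|g\|_2$. Since $u_Q^0=0$ for all $Q$, we have $\int Y\cdot\nabla u=\tau\int gu$, and therefore
\begin{equation}\label{eq:flux}
\int fu\,dx=\int(\nabla g+Y)\cdot\nabla u\,dx\le\|\nabla g+Y\|_2.
\end{equation}

\emph{Step 2: the mixed term.} We need to bound
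\begin{equation}\label{eq:mixed}
\int Y\cdot\nabla g\,dx=\tau\sum_Q\int_Qg\,(g-g_Q)dx+\sum_Qq_Q(g_Q-g_Q^0)
\end{equation}
in terms of $\|g\|_2$ alone. This is where the sign of $f$ is used. Since $\Delta g\le g$,
$$g_Q-g_Q^0=\int_r^{\epsi/2}\frac1{2\pi s}\int_{B_s(x_Q)}\Delta g\,dx\,ds\le\epsi\|g\|_{L^2(Q)},$$
so the second sum in \eqref{eq:mixed} is at most $\epsi^2\|g\|_2^2$.

Let $U$ be a square of the grid $\mathbb Z^2$, and let $2U$, $3U$ be its concentric dilates. Testing the equation of $g$ with a cut-off function gives $\int_{2U}f\le C\int_{3U}g$, hence $\|\Delta g\|_{L^1(2U)}\le C\|g\|_{L^2(3U)}$. The interior $W^{1,3/2}$ estimate for the Poisson equation with $L^1$ data yields
$$\sum_{Q\subset U}\|\nabla g\|_{L^{3/2}(Q)}^2\le\|\nabla g\|_{L^{3/2}(U)}^2\le C\|g\|_{L^2(3U)}^2.$$
By \eqref{eq:sp} and the Cauchy-Schwarz inequality, the first sum in \eqref{eq:mixed} is then at most $C\epsi^{2/3}\|g\|_2^2$. Altogether,
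$$\|\nabla g+Y\|_2^2\le\|\nabla g\|_2^2+\left(\tau^2+C\epsi^{\frac23}\right)\|g\|_2^2\le\|\nabla g\|_2^2+\tau\|g\|_2^2=\int fg\,dx$$
as soon as $C\epsi^{2/3}\le\tau-\tau^2$. Together with \eqref{eq:flux}, this proves \eqref{eq:dual}.
\end{proof}
Propositions \ref{prop:lower} and \ref{prop:holes} give $c_2=d$. Since $\Omega_\epsi$ and the disc are connected, both planar constants are also optimal among domains.

\section{The lower constant in higher dimension}
Statement 3 of Theorem \ref{teo:main} follows from \eqref{eq:old} and from Propositions \ref{prop:strict} and \ref{prop:slab} below.

\begin{prop}\label{prop:strict}
If $N\ge3$, then $c_N>\kappa_N$.
\end{prop}
\begin{proof}
Normalize $\lambda_1(\Omega)=1$ and let $L\ge1$. The constants below depend only on $N$. Take $\varphi\in C_0^\infty(\Omega)$ with $\|\varphi\|_N=1$ and $E(\varphi)\le1+L^{-2}$. Fix an even function $0\le\chi\in C_0^\infty(B_1)$ with $\|\chi\|_N=1$, and set $\chi_L=L^{-1}\chi(\cdot/L)$ and $u_y=\varphi\,\chi_L(\cdot-y)$. Then $\int\|u_y\|_N^Ndy=1$.

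Since $\chi_L$ is even and $\nabla\chi_L$ is odd, we may use the inequality
$$\tfrac12\left(|\xi+\zeta|^N+|\xi-\zeta|^N\right)\le|\xi|^N+C\left(|\xi|^{N-2}|\zeta|^2+|\zeta|^N\right)$$
with $\xi=\chi_L(z)\nabla\varphi(x)$ and $\zeta=\varphi(x)\nabla\chi_L(z)$. As $\iint|\zeta|^N=CL^{-N}$, H\"older's inequality gives $\int E(u_y)dy\le1+CL^{-2}$. So a multiple $u$ of some $u_y$ has $E(u)=1$ and $\|u\|_N^N\ge(1+CL^{-2})^{-1}$, and it is supported in a ball of radius $L$. By H\"older's inequality again, $\int|u|^{NN'}\ge\|u\|_N^{NN'}|B_L|^{-1/(N-1)}$. The first two terms of $\Phi$ now give
$$S(\Omega)\ge\kappa_N\left(1-CL^{-2}\right)+cL^{-N'}$$
with $c>0$. Since $N'<2$, it suffices to fix $L$ large.
\end{proof}

\begin{oss}
The number $\kappa_N/\lambda_1(\Omega)$ plays the role of the vanishing level in the search for extremals. In \cite{BM} it is shown to be exceeded on the planar strip by an explicit computation, and the lack of such a computation is pointed out as an obstacle for other domains. By Propositions \ref{prop:lower} and \ref{prop:strict}, it is exceeded on every $\Omega$ and in every dimension.
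\end{oss}

We next need Moser's one-dimensional lemma with an explicit constant. The proof is Garsia's level set argument (see \cite{Ad}), with the dependence on $N$ made explicit.
\begin{lemma}\label{lemma:moser}
Let $w$ be locally absolutely continuous and nondecreasing on $[0,\infty)$, with $w(0)=0$ and $\int_0^\infty(w')^Ndt\le1$. Then $w(t)^{N'}\le t$ and $\int_0^\infty e^{w^{N'}-t}dt\le20N$.
\end{lemma}
\begin{proof}
The first claim is H\"older's inequality. For $\ell>0$ let $F_\ell=\{t:t-w(t)^{N'}\le\ell\}$. Suppose that $t_1<t_2$ belong to $F_\ell$ and $t_1\ge4N\ell$. Put $D=t_2-t_1$ and $\delta=\int_{t_1}^\infty(w')^N$. From
$$(t_1-\ell)^{N-1}\le w(t_1)^N\le t_1^{N-1}(1-\delta)$$
we get $\delta t_1\le N\ell$, so $\delta\le\frac14$. The inequality between arithmetic and geometric means gives $a^{1/N'}b^{1/N}\le\frac a{N'}+\frac bN-\frac1N(\sqrt a-\sqrt b)^2$ for $a,b\ge0$. Hence
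$$1-\frac\ell{t_2}\le\frac{w(t_2)}{t_2^{1/N'}}\le\left(\frac{t_1}{t_2}\right)^{\frac1{N'}}(1-\delta)^{\frac1N}+\left(\frac D{t_2}\right)^{\frac1{N'}}\delta^{\frac1N}\le1-\frac1N\left(\sqrt{\frac D{t_2}}-\sqrt\delta\right)^2.$$
So $\sqrt D\le\sqrt{N\ell}+\sqrt{\delta t_2}\le2\sqrt{N\ell}+\frac12\sqrt D$, that is $D\le16N\ell$. Thus $|F_\ell|\le20N\ell$, and the integral in the statement equals $\int_0^\infty|F_\ell|e^{-\ell}d\ell\le20N$.
\end{proof}

\begin{prop}\label{prop:slab}
The slab $\Sigma=\R^{N-1}\times(-1,1)$ satisfies $J(\Sigma)/\kappa_N\to1$ as $N\to\infty$.
\end{prop}
\begin{proof}
Testing with $1-|x_N|$ times slowly varying cut-off functions gives $\lambda_1(\Sigma)\le N+1$. Let $u\ge0$ be Lipschitz, with compact support in $\Sigma$ and $E(u)\le1$. After symmetrization in $x'\in\R^{N-1}$ (see \cite{Ba}), we may assume that $u=u(r,z)$, where $r=|x'|$ and $z=x_N$, and that $u$ is nonincreasing in $r$. Set $U=\omega_{N-1}^{1/N}u$, so that $\alpha_Nu^{N'}=NU^{N'}$. Comparison with a geometric series gives
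\begin{equation}\label{eq:geom}
\Phi(u)\le\frac{\kappa_Nu^N}{1-U^{N'}}\qquad\text{where }U<1.
\end{equation}
Fix $\delta\in(0,\frac34)$ and split $\Sigma$ into
$$A_1=\{U^{N'}\le\delta\},\qquad A_2=\{\delta<U^{N'}\le\tfrac34\},\qquad A_3=\{U^{N'}>\tfrac34\}.$$
By \eqref{eq:geom}, $\lambda_1(\Sigma)\int_{A_1}\Phi(u)\le\kappa_N/(1-\delta)$. Since $\delta$ is arbitrary, it suffices to show that the integrals on $A_2$ and $A_3$ are $o(\kappa_N/N)$, uniformly in $u$.

\emph{Estimate on $A_2$.} Let $r>0$, $z\in[0,1)$ and $\beta=\frac1{2r}$; the case $z<0$ is symmetric. Consider the segments
$$\gamma_\xi(s)=(\xi+\beta s,z+s),\qquad0\le s\le1-z,\qquad\left(1-\tfrac1N\right)r<\xi<r.$$
The map $(\xi,s)\mapsto\gamma_\xi(s)$ has Jacobian $1$, and $\omega_{N-2}\iint|\nabla u|^Nr^{N-2}dr\,dz\le1$. So, for a set of $\xi$ of positive measure,
$$\int_0^{1-z}|\nabla u(\gamma_\xi(s))|^N(\xi+\beta s)^{N-2}ds\le\frac N{r\,\omega_{N-2}}.$$
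Now $u(r,z)\le u(\xi,z)$, and $u$ vanishes at the end of $\gamma_\xi$. By H\"older's inequality,
$$U(r,z)\le\sqrt{1+\beta^2}\left(\frac{N\omega_{N-1}}{r\,\omega_{N-2}}\right)^{\frac1N}\left(\int_0^1(\xi+\beta s)^{-\frac{N-2}{N-1}}ds\right)^{\frac1{N'}}.$$
Recall that $\omega_{N-2}/\omega_{N-1}\sim\sqrt{N/2\pi}$ and $\log(1+x)\le x/\sqrt{1+x}$. As $N\to\infty$, uniformly for $r\in[\frac12,\frac2\delta]$, we obtain
$$rU(r,z)\le(1+o(1))\sqrt{1+\beta^2}\,\frac{\log(1+2\beta^2)}{2\beta^2}\le(1+o(1))\sqrt{\frac{1+\beta^2}{1+2\beta^2}}.$$
For large $N$ this gives $U(2/\delta,z)<\delta$, so $A_2\subset\{r\le2/\delta\}$. It also gives $rU\le\theta$ on $A_2$ for some $\theta=\theta(\delta)\in(\frac12,1)$; for $r\le\frac12$ this is clear, as $U\le1$. By \eqref{eq:geom},
$$\int_{A_2}\Phi(u)dx\le4\kappa_N\frac{\omega_{N-2}}{\omega_{N-1}}\iint_{A_2}U^2(rU)^{N-2}dr\,dz\le\frac{16\kappa_N}\delta\,\frac{\omega_{N-2}}{\omega_{N-1}}\,\theta^{N-2}=o\left(\frac{\kappa_N}N\right).$$

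\emph{Estimate on $A_3$.} We argue as for the hyperbolic Moser-Trudinger inequality \cite{MS,MST}. On $\Sigma\cap\{x_N\le0\}$ we have $dx\le2^N(2x_N+2)^{-N}dx$. A M\"obius map of $\{x_N>-1\}$ onto $B_1$ preserves $E$ and transforms $(2x_N+2)^{-N}dx$ into $(1-|y|^2)^{-N}dy$. Hyperbolic symmetrization \cite{Ba} preserves the distribution with respect to this measure and does not increase $E$. Write the resulting radial function as $\alpha_N^{-1/N'}w(t)$, with $|y|^N=e^{-t}$. Then $w$ satisfies the assumptions of Lemma \ref{lemma:moser}. Where $w^{N'}>\frac34N$ we have $t>\frac34N$, that is $|y|^2<e^{-3/2}$. The other half of $\Sigma$ is treated in the same way, so
$$\int_{A_3}\Phi(u)dx\le2\left(\frac2{1-e^{-3/2}}\right)^N|B_1|\cdot20N.$$
This is $o(\kappa_N/N)$, because $\frac2{1-e^{-3/2}}<2.6<e$ and $\kappa_N=\frac{N^{N+1}}{N!}|B_1|\ge e^{N-1}|B_1|$.
\end{proof}

\begin{oss}\label{oss:liruf}
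Let $d_N$ be the supremum of $\int_{\R^N}\Phi(u)dx$ under the constraint $E(u)+\|u\|_N^N\le1$; it is finite by \cite{LR}, and $d_2=d$. We claim that
$$d_N\ge\frac{N-1}e\,\kappa_N.$$
By Proposition \ref{prop:slab}, the inequality $J(\Omega)\ge d_N$ is then false for all large $N$.

To prove the claim, consider on the ball of volume $V=\frac{N-1}N\kappa_N$ the Moser function $u_k=\alpha_N^{-1/N'}k^{-1/N}\min\{t,k\}$, where $|B_1||x|^N=Ve^{-t}$. It has $E(u_k)=1$ and $\|u_k\|_N^N\le\frac{VN}{k\kappa_N}=\frac{N-1}k$, so $v_k=(1+\frac{N-1}k)^{-1/N}u_k$ is admissible. At $t=k+s$, with $s$ fixed and $k\to\infty$, the quantity $\alpha_Nv_k^{N'}-t$ tends to $-1+\frac s{N-1}$ if $s<0$ and to $-1-s$ if $s>0$. Fatou's lemma gives $\liminf\int\Phi(v_k)dx\ge VN/e$, which is the claim.
\end{oss}
The exact value of $c_N$ for $N\ge3$ remains open. In particular, we do not know whether $c_N=d_N$ in low dimensions such as $N=3$: the proof of Proposition \ref{prop:lower} relies on the energy being quadratic.

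\end{document}
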